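\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\con}{\mathscr{C}_{\bs{e}}}
\newcommand{\Qbc}{Q_{\bs{\beta},\bs{c}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[The variational characterization of KdV multisolitons]{A short proof of the variational characterization of KdV multisolitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurens proved that if the first $n$ polynomial conserved quantities of KdV are fixed at the values taken by a multisoliton of degree at most $n$, then the next one is minimized over $H^n(\R)$ exactly by the multisolitons with the same amplitudes.  We give a short proof of this theorem.

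Starting from the classical trace formulas, we use one explicit polynomial to determine the negative eigenvalues associated with any competitor.  A sum-of-squares identity then gives a first-order system for the eigenfunctions, which integrates to the determinant formula for a multisoliton.  Neither the Euler--Lagrange equation nor inverse scattering is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\begin{equation*}
\partial_t u = -u''' + 6uu'
\end{equation*}
has traveling waves with profile $-2\beta^2\operatorname{sech}^2(\beta x)$ for every $\beta>0$.  (Throughout, functions are real-valued and primes are derivatives in $x$.)  The nonlinear superpositions of these solitons are given by a formula of Kay and Moses~\cite{KM}:

\begin{dfn}[Multisolitons]
\label{dfn:multisoliton}
For distinct $\beta_1,\dots,\beta_N>0$ and $\bs{c}\in\R^N$, let $A(x)$ be the $N\times N$ matrix
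\begin{equation}
A_{jk}(x) = \delta_{jk} + \frac{e^{-\beta_j(x-c_j)}e^{-\beta_k(x-c_k)}}{\beta_j+\beta_k} .
\label{eq:A}
\end{equation}
We call $\Qbc = -2(\log\det A)''$ a \emph{multisoliton of degree $N$}.  For $N=0$ we set $\Qbc\equiv 0$.
\end{dfn}

Permuting the pairs $(\beta_j,c_j)$ does not change $\Qbc$, so we always take $\beta_1>\dots>\beta_N$.

The equation also has infinitely many polynomial conserved quantities~\cite{MGK,ZF}, namely
\begin{equation*}
E_j(u) = \tfrac{(-1)^j}{2}\int \sigma_{2j+1}\,dx ,
\quad\text{where}\quad
\sigma_1 = u, \quad \sigma_{m+1} = -\sigma_m' - \sum_{i=1}^{m-1}\sigma_i\sigma_{m-i} .
\end{equation*}
Thus $E_1(u) = \int \frac12 u^2\,dx$ and $E_2(u) = \int [\frac12 (u')^2 + u^3]\,dx$.  These functionals are tied to multisolitons by the following problem.

\begin{prob}
\label{prob}
For $n\geq 1$ and $\bs{e}\in\R^n$, find the minimizers of $E_{n+1}$ on
\begin{equation*}
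\con = \{ u\in H^n(\R) : E_j(u) = e_j \text{ for } j=1,\dots,n \} .
\end{equation*}
\end{prob}

Interest in Problem~\ref{prob} comes from stability theory.  Benjamin~\cite{Benjamin} and Bona~\cite{Bona} derived the orbital stability of solitons from their local minimality when $n=1$, and Maddocks and Sachs~\cite{MS} did the same for multisolitons of every degree.  Kodama and Pelinovsky~\cite[\S4]{KP} later examined local minimality by linearizing the trace formulas.  For global minimality, see Albert~\cite{Albert} when $n=1$ and Albert and Nguyen~\cite{AN} when $n=2$.  The general case was settled by Laurens~\cite[Th.~1.3]{Laurens}.  To state his result, write $\mathcal{M}^n_n$ for the set of $\bs{e}\in\R^n$ such that $\con$ contains a multisoliton of degree at most $n$.

\begin{thm}[Variational characterization~\cite{Laurens}]
\label{thm:main}
Let $n\geq 1$ and $\bs{e}\in\mathcal{M}^n_n$.  There is exactly one choice of $N\leq n$ and $\beta_1>\dots>\beta_N>0$ for which $\Qbc\in\con$ for some, or equivalently every, $\bs{c}\in\R^N$.  Each $u\in\con$ satisfies
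\begin{equation*}
E_{n+1}(u) \geq E_{n+1}(\Qbc) ,
\end{equation*}
and equality holds precisely when $u\in\{\Qbc : \bs{c}\in\R^N\}$.
\end{thm}

Our purpose is to give a short proof of Theorem~\ref{thm:main}.  We do not revisit the other results of~\cite{Laurens}, which concern minimizing sequences, orbital stability, and constraints outside $\mathcal{M}^n_n$.

The only earlier proof for general $n$ that we know of is the one in~\cite{Laurens}.  It is an induction on $n$.  The inequality is obtained from the Zakharov--Faddeev trace formulas through a study of the set $\mathcal{M}^n_n$ and of the minimum value as a function of $\bs{e}$.  For the case of equality, the Euler--Lagrange equation and the stable manifold theorem show that a minimizer is Schwartz.  It is then identified by means of inverse scattering and inner-outer factorization.

We start from the same trace formulas, and replace the rest of the argument by two elementary steps.  Suppose that $u\in\con$ and $E_{n+1}(u)\leq E_{n+1}(\Qbc)$.

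The first step shows that the negative eigenvalues of $-\partial_x^2+u$ are exactly $-\beta_1^2,\dots,-\beta_N^2$.  We add up the inequalities supplied by the trace formulas, using nonnegative weights that \emph{depend on $u$}.  The weights are the coefficients of an explicit polynomial.  Testing against a polynomial with prescribed sign changes is a classical device in moment problems~\cite{KS}.  A related count of sign changes, due to Steinig~\cite{Steinig}, is used in~\cite{Laurens} to prove that $\bs{\beta}$ is unique, and positive weights depending only on $\bs{\beta}$ appear in the linearized computation of~\cite{KP}.

Once the eigenvalues are known, only the constraint on $E_1$ is needed.  It says that $u$ gives equality in the sharp Lieb--Thirring inequality with exponent $\frac32$ (see~\cite{GGKM,LT,BL1}):
\begin{equation}
\tfrac83\sum_{m=1}^N \beta_m^3 \leq \int \tfrac12 u^2\,dx .
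\label{eq:LT}
\end{equation}
Frank, Gontier, and Lewin~\cite[Th.~5]{FGL} identified the optimizers of this inequality as multisolitons, and Killip and Vi\c{s}an~\cite[Th.~1.4]{KV} proved a closely related characterization.  Both proofs pass through an Euler--Lagrange equation and inverse scattering.  Guo, Luo, and Wei~\cite{GLW} have since classified the solutions of the Euler--Lagrange system for~\eqref{eq:LT} by verifying a determinant ansatz and matching asymptotics.

We use none of these results.  Our second step writes the deficit in~\eqref{eq:LT} as a sum of squares, and reads off the matrix~\eqref{eq:A} when they vanish.  The idea of completing a square with the cumulative Gram matrix of an orthonormal family is due to Read and Schulz~\cite{RS}, who extended a scalar argument of Benguria and Loss~\cite{BL2} to prove the sharp inequality with exponent~$1$.  The sharp constants for all exponents in $(\frac12,\frac32)$ are announced in~\cite{OpenAI}.  We have not compared our identity with the methods of that preprint, and we claim no priority for it.

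Section~\ref{sec:prelim} states the classical facts that we assume and extends the trace formulas to $H^n(\R)$ as inequalities.  The first step is carried out in Section~\ref{sec:poly}.  Section~\ref{sec:min} contains the second step and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

After integration by parts, the density of $E_{j+1}$ is $\frac12(u^{(j)})^2$ plus a polynomial in $u,\dots,u^{(j-1)}$ whose terms have degree at least three~\cite{MGK}.  By Sobolev embedding, $E_1,\dots,E_{n+1}$ are therefore defined and continuous on $H^n(\R)$.

A function $u\in H^1(\R)$ is continuous and tends to zero at infinity.  Hence $-\partial_x^2+u$ is self-adjoint with domain $H^2(\R)$, its essential spectrum is $[0,\infty)$, and its eigenvalues are simple.  We denote the $m$th lowest negative eigenvalue by $-\kappa_m(u)^2$ with $\kappa_m(u)>0$, and we put $\kappa_m(u)=0$ if there are fewer than $m$ of them.  The sequence $\bs{\kappa}(u)$ is nonincreasing, and the min-max principle gives
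\begin{equation}
|\kappa_m(u)^2-\kappa_m(v)^2| \leq \|u-v\|_{L^\infty} .
\label{eq:minmax}
\end{equation}

For a nonnegative sequence $\bs{\kappa}\in\ell^3$ and $j\geq 1$, define
\begin{equation}
S_j(\bs{\kappa}) = (-1)^{j+1}\tfrac{2^{2j+1}}{2j+1}\sum_{m\geq1}\kappa_m^{2j+1}
= \sum_{m\geq1}\int_0^{\kappa_m} 8s^2(-4s^2)^{j-1}\,ds .
\label{eq:S}
\end{equation}
Finite sequences such as $\bs{\beta}$ are always extended by zeros.

We take two facts from forward scattering theory.  In both, $T(k;u)$ is the transmission coefficient of $-\partial_x^2+u$, which satisfies $|T(k;u)|\leq 1$ for real $k\neq0$.

\begin{prop}[\cite{ZF,KM,GGKM}]
\label{thm:trace}
\leavevmode
\begin{enumerate}
\item[(i)] (Trace formulas) If $u$ is Schwartz, then it has finitely many negative eigenvalues and
\begin{equation*}
E_j(u) = S_j(\bs{\kappa}(u)) + \tfrac{2^{2j}}{\pi}\int_{-\infty}^\infty k^{2j}\log\tfrac{1}{|T(k;u)|}\,dk
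\quad\text{for all } j\geq 1 .
\end{equation*}
\item[(ii)] (Multisolitons are reflectionless) The function $\Qbc$ is Schwartz, with $\bs{\kappa}(\Qbc)=\bs{\beta}$ and $|T(k;\Qbc)|\equiv 1$.
\end{enumerate}
\end{prop}

In particular,
\begin{equation}
E_j(\Qbc) = S_j(\bs{\beta}) \quad\text{for all } j\geq 1 \text{ and } \bs{c}\in\R^N .
\label{eq:EQ}
\end{equation}
The integral in (i) is nonnegative.  Dropping it leaves an inequality that survives on all of $H^n(\R)$, where there may be infinitely many eigenvalues:

\begin{lem}
\label{thm:ineq}
If $n\geq1$ and $u\in H^n(\R)$, then $\bs{\kappa}(u)\in\ell^3$ and
\begin{equation*}
S_j(\bs{\kappa}(u)) \leq E_j(u) \quad\text{for } j=1,\dots,n+1 .
\end{equation*}
\end{lem}

\begin{proof}
Take Schwartz functions $u_i\to u$ in $H^n(\R)$.  Then $S_j(\bs{\kappa}(u_i))\leq E_j(u_i)\to E_j(u)$, and $\kappa_m(u_i)\to\kappa_m(u)$ for each $m$ by~\eqref{eq:minmax}.  Fatou's lemma gives $\bs{\kappa}(u)\in\ell^3$ and the case $j=1$.

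Since $\bs{\kappa}(u_i)$ is nonincreasing, we also have $\frac83 m\,\kappa_m(u_i)^3\leq E_1(u_i)$.  Thus $\kappa_m(u_i)\leq Cm^{-1/3}$ with $C$ independent of $i$ and $m$.  For $j\geq2$ the sequence $m^{-(2j+1)/3}$ is summable, so $S_j(\bs{\kappa}(u_i))\to S_j(\bs{\kappa}(u))$ by dominated convergence.
\end{proof}

\section{The polynomial conserved quantities}
\label{sec:poly}

By~\eqref{eq:EQ} and Lemma~\ref{thm:ineq}, comparing $u$ with a multisoliton leads to inequalities between the sums $S_j$.  In this section we show that $n+1$ such inequalities determine the eigenvalues.

\begin{lem}
\label{thm:compare}
Let $\bs{\kappa},\bs{\beta}\in\ell^3$ be nonnegative and nonincreasing, with $\beta_m=0$ for $m>n$.  If
\begin{equation*}
S_j(\bs{\kappa}) \leq S_j(\bs{\beta}) \quad\text{for } j=1,\dots,n+1 ,
\end{equation*}
then $\bs{\kappa}=\bs{\beta}$.
\end{lem}

\begin{proof}
Let $\eps_m=1$ if $\kappa_m\geq\beta_m$, and $\eps_m=-1$ otherwise.  Since $\eps_m=1$ for $m>n$, the set
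\begin{equation*}
J = \{ m\geq1 : \eps_m\neq\eps_{m+1} \}
\end{equation*}
is contained in $\{1,\dots,n\}$.  Put $r_m=\min\{\kappa_m,\beta_m\}$ and
\begin{equation*}
P(\lambda) = \prod_{m\in J}(\lambda+4r_m^2) = \sum_{j=1}^{n+1}p_j\lambda^{j-1} ,
\end{equation*}
with $P\equiv1$ if $J$ is empty.  Every $p_j$ is nonnegative, so~\eqref{eq:S} and the hypothesis give
\begin{equation}
\sum_{\ell\geq1}\int_{\beta_\ell}^{\kappa_\ell} 8s^2P(-4s^2)\,ds
= \sum_{j=1}^{n+1}p_j\big[S_j(\bs{\kappa})-S_j(\bs{\beta})\big] \leq 0 .
\label{eq:sum}
\end{equation}
It is now enough to show that the $\ell$th integral is positive whenever $\kappa_\ell\neq\beta_\ell$.

Let $s$ lie strictly between $\kappa_\ell$ and $\beta_\ell$, and let $m\in J$.  If $m\geq\ell$, then $s>r_\ell\geq r_m$.  If $m<\ell$, then
\begin{equation*}
0 < s < \max\{\kappa_{m+1},\beta_{m+1}\} \leq r_m .
\end{equation*}
The last inequality holds because $\eps_m\neq\eps_{m+1}$: one of our two nonincreasing sequences realizes both the minimum at index $m$ and the maximum at index $m+1$.  Therefore $P(-4s^2)=\prod_{m\in J}4(r_m^2-s^2)$ is nonzero, with sign
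\begin{equation*}
(-1)^{\#\{m\in J\,:\,m\geq\ell\}} = \eps_\ell .
\end{equation*}
This is also the sign of $\kappa_\ell-\beta_\ell$, so the $\ell$th integral in~\eqref{eq:sum} is positive.
\end{proof}

\section{Global minimizers}
\label{sec:min}

We next treat the case of equality in~\eqref{eq:LT}.  In the following two lemmas, $u\in H^1(\R)$, $N\geq1$, and $-\beta_1^2,\dots,-\beta_N^2$ are eigenvalues of $-\partial_x^2+u$ with $\beta_1>\dots>\beta_N>0$.  Let $\psi=(\psi_1,\dots,\psi_N)^\T$ be a column of corresponding real orthonormal eigenfunctions.  These belong to $H^2(\R)\cap C^2(\R)$.  Set
\begin{equation*}
B = \operatorname{diag}(\beta_1,\dots,\beta_N) , \quad
\rho = \psi^\T B\psi , \quad
M(x) = \int_{-\infty}^x\psi\psi^\T\,dy , \quad
K = (I-2M)B .
\end{equation*}

\begin{lem}
\label{thm:squares}
With this notation,
\begin{equation}
E_1(u) - \tfrac83\sum_{m=1}^N\beta_m^3
= \tfrac12\int(u+4\rho)^2\,dx + 4\int\big|B^{1/2}(\psi'-K\psi)\big|^2\,dx .
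\label{eq:squares}
\end{equation}
\end{lem}

\begin{proof}
The matrix $BK$ is symmetric, so
\begin{equation*}
\big|B^{1/2}(\psi'-K\psi)\big|^2 = (\psi')^\T B\psi' - 2(\psi')^\T BK\psi + \psi^\T BK^2\psi .
\end{equation*}
From $K'=-2\psi\psi^\T B$ we obtain
\begin{equation*}
(\psi^\T BK\psi)' = 2(\psi')^\T BK\psi - 2\rho^2
\quad\text{and}\quad
(\tr K^3)' = -6\,\psi^\T BK^2\psi .
\end{equation*}
Hence
\begin{equation}
\big|B^{1/2}(\psi'-K\psi)\big|^2 = (\psi')^\T B\psi' - 2\rho^2 - \big(\psi^\T BK\psi + \tfrac16\tr K^3\big)' .
\label{eq:pointwise}
\end{equation}
Testing the equation for $\psi_m$ against $\beta_m\psi_m$ and summing over $m$ gives
\begin{equation*}
\int(\psi')^\T B\psi'\,dx = -\int u\rho\,dx - \tr B^3 .
\end{equation*}
As $x\to\pm\infty$ we have $\psi\to0$ and, by orthonormality, $K\to\mp B$.  Integrating~\eqref{eq:pointwise} therefore yields
\begin{equation*}
\int\big|B^{1/2}(\psi'-K\psi)\big|^2\,dx = -\int(u\rho+2\rho^2)\,dx - \tfrac23\tr B^3 .
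\end{equation*}
Multiply by $4$ and add $\frac12\int(u+4\rho)^2\,dx$ to get~\eqref{eq:squares}.
\end{proof}

When both squares vanish, $M^{-1}$ turns out to be the matrix of Definition~\ref{dfn:multisoliton}.  The substitution $\psi\mapsto M^{-1}\psi$ used below is familiar from the double commutation method~\cite{GT}; compare also~\cite[\S2]{GLW}, which computes in the opposite direction.

\begin{lem}
\label{thm:rigid}
If $E_1(u)=\frac83\sum_{m=1}^N\beta_m^3$, then $u=\Qbc$ for some $\bs{c}\in\R^N$.
\end{lem}

\begin{proof}
By~\eqref{eq:squares}, we have $u=-4\rho$ and $\psi'=K\psi$.  It follows that
\begin{equation}
\psi\psi^\T = BM + MB - 2MBM ,
\label{eq:riccati}
\end{equation}
since both sides vanish at $-\infty$ and have derivative $K\psi\psi^\T+\psi\psi^\T K^\T$.

On any half-line, the $\psi_m$ are nonzero solutions of $-f''+uf=\lambda f$ for distinct values of $\lambda$, and so they are linearly independent there.  Thus their Gram matrix $M(x)$ is invertible.  Put $A=M^{-1}$ and $\phi=A\psi$.  Multiplying~\eqref{eq:riccati} by $A$ on the left and on the right gives
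\begin{equation}
-A' = \phi\phi^\T = AB + BA - 2B .
\label{eq:linear}
\end{equation}
Since $AK=AB-2B$, we deduce that
\begin{equation*}
\phi' = (A'+AK)\psi = -BA\psi = -B\phi .
\end{equation*}
Together with the entries of~\eqref{eq:linear}, this shows that for some constants $\gamma_j\in\R$,
\begin{equation*}
\phi_j = \gamma_je^{-\beta_jx}
\quad\text{and}\quad
A_{jk} = \delta_{jk} + \frac{\phi_j\phi_k}{\beta_j+\beta_k} .
\end{equation*}
No $\gamma_j$ is zero, since otherwise $A_{jk}=\delta_{jk}$ for all $k$ and $\psi_j=(A\psi)_j=\phi_j\equiv0$.  Replacing $\psi_j$ by $-\psi_j$ changes the sign of $\phi_j$ and of no other component of $\phi$.  We may therefore assume that $\gamma_j=e^{\beta_jc_j}$ with $c_j\in\R$, and then $A$ is the matrix~\eqref{eq:A}.

Finally, \eqref{eq:linear} gives $(\log\det A)'=\tr(MA')=2\tr(MB)-2\tr B$.  Differentiating once more, we find
\begin{equation*}
\Qbc = -2(\log\det A)'' = -4\tr(\psi\psi^\T B) = -4\rho = u . \qedhere
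\end{equation*}
\end{proof}

It remains to put the two steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\bs{e}\in\mathcal{M}^n_n$, the set $\con$ contains a multisoliton $\Qbc$ of degree $N\leq n$.  By~\eqref{eq:EQ}, it contains the whole family $\{\Qbc:\bs{c}\in\R^N\}$, and $E_{n+1}$ equals $S_{n+1}(\bs{\beta})$ on this family.

Suppose that $\con$ also contains a multisoliton of degree at most $n$ with parameters $\widetilde{\bs{\beta}}$.  Then $S_j(\widetilde{\bs{\beta}})=S_j(\bs{\beta})$ for $j\leq n$.  After exchanging the two sequences if necessary, we also have $S_{n+1}(\widetilde{\bs{\beta}})\leq S_{n+1}(\bs{\beta})$.  Lemma~\ref{thm:compare} gives $\widetilde{\bs{\beta}}=\bs{\beta}$, so $N$ and $\bs{\beta}$ are unique.

Now let $u\in\con$ satisfy $E_{n+1}(u)\leq S_{n+1}(\bs{\beta})$.  By Lemma~\ref{thm:ineq},
\begin{equation*}
S_j(\bs{\kappa}(u)) \leq E_j(u) \leq S_j(\bs{\beta}) \quad\text{for } j=1,\dots,n+1 ,
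\end{equation*}
and so $\bs{\kappa}(u)=\bs{\beta}$ by Lemma~\ref{thm:compare}.  Moreover, $E_1(u)=e_1=\frac83\sum_{m=1}^N\beta_m^3$.  If $N=0$, this forces $u\equiv0$.  If $N\geq1$, then Lemma~\ref{thm:rigid} applies.  In both cases $u=\Qbc$ for some $\bs{c}\in\R^N$.  Hence every element of $\con$ outside this family has $E_{n+1}>S_{n+1}(\bs{\beta})=E_{n+1}(\Qbc)$, which completes the proof.
\end{proof}

\end{document}
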